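\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\dd}{\mathrm{d}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\title{An elementary proof of path-space moderate deviations\\ for a Curie-Weiss model of self-organized criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Collet, Gorny and Kraaij \cite{CGK20} used viscosity solutions of Hamilton-Jacobi equations to obtain a path-space moderate deviation principle for the dynamical Curie-Weiss model of self-organized criticality (SOC) with Gaussian spins. We deduce their theorem from Schilder's theorem and the contraction principle. An integrating factor removes the diverging part of the drift of the magnetization, and It\^o's formula for the logarithm of the empirical second moment shows that this factor is superexponentially close to one. Our condition on the initial second moment is weaker than the one used in the original proof, and we show that it cannot be dropped. \\

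\noindent \emph{Keywords:} moderate deviations $\cdot$ mean-field interaction $\cdot$ self-organized criticality $\cdot$ contraction principle $\cdot$ exponential equivalence
\end{abstract}

\section{Introduction}

Self-organized criticality, a notion due to Bak, Tang and Wiesenfeld \cite{BTW87}, refers to large systems that reach a critical state although no parameter is adjusted from outside. Cerf and Gorny \cite{CeGo16} gave a mean-field example that can be analyzed rigorously. They took the generalized Curie-Weiss model \cite{ElNe78} and replaced its temperature by the empirical second moment $n^{-1}T_n$ of the $n$ spins. The sum $S_n$ of the spins then fluctuates on the critical scale $n^{3/4}$. A short proof of this fact, based on the self-normalized sum $S_n/\sqrt{T_n}$, was later found by Gorny and Varadhan \cite{GoVa15}.

The corresponding Langevin dynamics were introduced by Gorny \cite{Gor17}. For Gaussian spins, he showed that $n^{-3/4}S_n(\sqrt n\,t)$ converges to a diffusion with cubic drift. Collet, Gorny and Kraaij \cite{CGK20} then proved a \emph{path-space moderate deviation principle}, whose rate function is the Freidlin-Wentzell action of that diffusion.

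In both results the obstacle is a diverging term in the drift of the rescaled magnetization, which couples it to the fast variable $n^{-1}T_n$. The proof in \cite{CGK20}, the only one we know of, treats this term within the theory of Feng and Kurtz \cite{FeKu06}, along the lines of \cite{CoKr17,CoKr18}. It requires second order perturbations of test functions, cut-offs, upper and lower limiting Hamiltonians, a compact containment estimate and a comparison principle for viscosity solutions.

\smallskip

We give a proof that works directly on trajectories and needs none of these. The diverging term is \emph{linear} in the magnetization, so an integrating factor $e^{-A_n}$ removes it exactly. Moreover, up to a small error, $2A_n$ is the increment of $\log (T_n+1)$. Since $n^{-1}T_n$ is pushed towards its equilibrium value, this increment stays small. What remains is a one-dimensional equation with a monotone drift, and its solution depends continuously on the noise.

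The tools are classical. Obtaining large deviations for additive noise from Schilder's theorem by contraction is the simplest case of Freidlin-Wentzell theory \cite[Sect.~5.6]{DeZe98}. Using It\^o's formula to trade the time integral of a fast process for a boundary term and a martingale is the corrector method of \cite{PSV77}; see \cite{LiSp99} for its use in moderate deviations. Passing to a variable that the fast drift leaves unchanged is the idea behind Katzenberger's weak convergence theorem \cite{Kat91}. Our contribution is the observation that in this model these steps can be done in closed form, after which one elementary estimate controls both the fast and the slow variable.

\smallskip

Section~\ref{sect:model} presents the model and the theorem, and Section~\ref{sect:proof} contains the proofs. The textbook results we rely on are stated in Appendix~\ref{appendix}.

\section{Model and main result}
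\label{sect:model}

\subsection{Notation and definitions}

We write $\cC = C_{\R}(\R^+)$ for the space of continuous real functions on $[0,\infty)$ and put $\|f\|_t := \sup_{s \le t}|f(s)|$. The space $\cC$ carries the topology of locally uniform convergence, given by the metric $\sum_{k \ge 1}2^{-k}(1 \wedge \|f-g\|_k)$. The functions that are absolutely continuous on every bounded interval form the subset $\AC$. Let $(r_n)_{n \ge 1}$ be positive numbers tending to infinity.

\begin{definition}
Random variables $Z_n$ in a Polish space satisfy the \emph{large deviation principle} (LDP) with speed $r_n$ and \emph{good rate function} $I$ if $I$ takes values in $[0,\infty]$, has compact sublevel sets, and
\[
\limsup_{n} r_n^{-1}\log \PR[Z_n \in F] \le -\inf_F I, \qquad \liminf_{n} r_n^{-1}\log \PR[Z_n \in U] \ge -\inf_U I
\]
for all closed sets $F$ and open sets $U$.
\end{definition}

\begin{definition}
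A sequence of real random variables $\xi_n$ is \emph{negligible} if
\[
\lim_{n} r_n^{-1}\log \PR\left[|\xi_n| > \delta\right] = -\infty \qquad \text{for all } \delta > 0.
\]
A sequence of continuous processes $\xi_n$ is negligible if $\|\xi_n\|_t$ is negligible for each $t>0$.
\end{definition}

Deterministic sequences tending to zero are negligible. Negligibility is preserved by finite sums, by domination, and by applying a function that is continuous at $0$ and vanishes there.

\subsection{Description of the model and main result}

Fix $\sigma>0$. The dynamical Curie-Weiss model of SOC with Gaussian spins of variance $\sigma^2$ is the solution of
\begin{equation}\label{eqn:model}
\dd X_n^j = \frac12\left[-\frac{X_n^j}{\sigma^2} + m_n - m_n^2 X_n^j\right]\dd t + \dd B_j \qquad (j=1,\dots,n),
\end{equation}
where
\[
S_n := \sum_{j=1}^n X_n^j, \qquad T_n := \sum_{j=1}^n (X_n^j)^2, \qquad m_n := \frac{S_n}{T_n+1},
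\]
and $(B_1,\dots,B_n)$ is a standard Brownian motion independent of the initial configuration. By the Cauchy-Schwarz inequality $S_n^2 \le nT_n$, so that
\begin{equation}\label{eqn:CS}
m_n^2 \le \frac{n}{T_n+1}.
\end{equation}
The drift in \eqref{eqn:model} is thus smooth with at most linear growth, and there is a unique global strong solution for every initial law.

From now on $(b_n)_{n \ge 1}$ are positive numbers with
\[
b_n \to \infty \qquad \text{and} \qquad r_n := n b_n^{-4} \to \infty,
\]
and the rescaled magnetization is
\[
x_n(t) := b_n n^{-1} S_n(b_n^2 t), \qquad t \ge 0.
\]

\begin{theorem}\label{thm:MDP}
Assume that $x_n(0)$ satisfies the LDP on $\R$ with speed $r_n$ and good rate function $I_0$, and that
\begin{equation}\label{eqn:H}\tag{H}
n^{-1}T_n(0)-\sigma^2 \text{ is negligible.}
\end{equation}
Then $x_n$ satisfies the LDP on $\cC$ with speed $r_n$ and good rate function
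\begin{equation}\label{eqn:rate}
I(\gamma)=
\begin{cases}
\displaystyle I_0(\gamma(0)) + \frac12\int_0^\infty \left|\dot\gamma(s) + \frac{\gamma(s)^3}{2\sigma^4}\right|^2 \dd s & \text{if } \gamma \in \AC,\\[0.2cm]
\infty & \text{otherwise.}
\end{cases}
\end{equation}
\end{theorem}

This is \cite[Thm.~2.4]{CGK20} (we use the numbering of the arXiv version), with the condition on $T_n(0)$ made explicit. No such condition is displayed in the statement given there. Its proof, however, invokes \cite[Prop.~3.9]{CGK20}, whose hypothesis includes the exponential tightness of $b_n(n^{-1}T_n(0)-\sigma^2)$, that is,
\[
\lim_{K \to \infty}\limsup_n r_n^{-1}\log\PR\left[b_n\left|n^{-1}T_n(0)-\sigma^2\right| > K\right] = -\infty.
\]
As $b_n \to \infty$, this implies \eqref{eqn:H}. For deterministic initial data it asks for $n^{-1}T_n(0) = \sigma^2 + O(b_n^{-1})$, whereas \eqref{eqn:H} asks only for $n^{-1}T_n(0) \to \sigma^2$. Hence Theorem~\ref{thm:MDP} contains the result proved in \cite{CGK20}. Without any condition on $T_n(0)$ the statement is false, as the next proposition shows.

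\begin{proposition}\label{prop:necessity}
Take deterministic initial configurations with $x_n(0) \to a \neq 0$ and $n^{-1}T_n(0) \to \theta \in (0,\infty)$, so that $x_n(0)$ satisfies the LDP with $I_0(a)=0$ and $I_0=\infty$ elsewhere. The conclusion of Theorem~\ref{thm:MDP} holds if and only if $\theta=\sigma^2$.
\end{proposition}

For instance, the conclusion fails if $S_n(0)=n/b_n$ and $T_n(0)=2\sigma^2 n$. Such configurations exist for large $n$, since then $S_n(0)^2 \le nT_n(0)$.

\section{Proof}
\label{sect:proof}

Besides $x_n$, the proof involves the processes
\[
v_n(t) := \frac{T_n(b_n^2t)+1}{n}, \qquad \ell_n(t) := \log\frac{v_n(t)}{\sigma^2}, \qquad A_n(t) := \frac{b_n^2}{2}\int_0^t\left(\frac{1}{v_n(s)}-\frac{1}{\sigma^2}\right)\dd s,
\]
the standard Brownian motion $W_n(t) := b_n^{-1}n^{-1/2}\sum_{j} B_j(b_n^2t)$, and
\[
w_n(t) := x_n(0) + r_n^{-1/2}\,W_n(t), \qquad g_n(t) := x_n(0) + r_n^{-1/2}\int_0^t e^{-A_n}\,\dd W_n .
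\]
There are three steps.
\begin{itemize}
\item It\^o's formula gives equations for $e^{-A_n}x_n$ and $\ell_n$ (Section~\ref{subsect:Ito}).
\item By the first equation, $x_n = \Psi(g_n,A_n,\ell_n)$ for a continuous map $\Psi$ that does not depend on $n$ (Section~\ref{subsect:deterministic}).
\item By the second equation, $(g_n,A_n,\ell_n)$ differs negligibly from $(w_n,0,0)$ (Section~\ref{subsect:negligible}).
\end{itemize}
The theorem then follows from the LDP for $w_n$ by contraction.

\subsection{Equations for the rescaled processes}
\label{subsect:Ito}

\begin{lemma}\label{lemma:Ito}
The process $y_n := e^{-A_n}x_n$ satisfies
\begin{equation}\label{eqn:y}
y_n(t) = g_n(t) - \frac{1}{2\sigma^4}\int_0^t e^{2(A_n-\ell_n)}\,y_n^3\,\dd s.
\end{equation}
Furthermore,
\begin{equation}\label{eqn:ell}
\ell_n(t) = \ell_n(0) + 2A_n(t) + E_n(t), \qquad E_n(t) = \int_0^t D_n\,\dd s + M_n(t),
\end{equation}
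where $M_n$ is a continuous local martingale starting at $0$ and
\begin{equation}\label{eqn:errors}
|D_n| \le \frac{b_n^2}{n v_n}\left(\frac{1}{\sigma^2}+\frac{1}{v_n}+2\right), \qquad \frac{\dd \langle M_n\rangle}{\dd t} \le \frac{4b_n^2}{n v_n}.
\end{equation}
\end{lemma}

\begin{proof}
Put $R_n := T_n+1$. Summing \eqref{eqn:model} over $j$ gives
\[
\dd S_n = \frac12\left(\frac{n}{R_n}-\frac{1}{\sigma^2}\right)S_n\,\dd t - \frac{S_n^3}{2R_n^2}\,\dd t + \sum_j \dd B_j .
\]
After rescaling, this reads
\[
\dd x_n = x_n\,\dd A_n - \frac{x_n^3}{2v_n^2}\,\dd t + r_n^{-1/2}\,\dd W_n .
\]
The paths of $A_n$ are $C^1$, so $\dd y_n = e^{-A_n}(\dd x_n - x_n\,\dd A_n)$. Substituting $x_n = e^{A_n}y_n$ and $v_n=\sigma^2e^{\ell_n}$ yields \eqref{eqn:y}.

Next, It\^o's formula and the identity $m_nS_n - m_n^2T_n = m_n^2$ give
\[
\dd R_n = \left(n - \frac{R_n-1}{\sigma^2} + m_n^2\right)\dd t + 2\sum_j X_n^j\,\dd B_j, \qquad \dd\langle R_n\rangle = 4T_n\,\dd t,
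\]
and therefore
\[
\dd \log R_n = \left(\frac{n}{R_n}-\frac{1}{\sigma^2}\right)\dd t + \frac{1}{R_n}\left(\frac{1}{\sigma^2}+m_n^2-\frac{2T_n}{R_n}\right)\dd t + \frac{2}{R_n}\sum_j X_n^j\,\dd B_j .
\]
Integrate over $[0,b_n^2t]$. The first term on the right gives $2A_n(t)$, and the other two define $\int_0^t D_n\,\dd s$ and $M_n(t)$. The bounds \eqref{eqn:errors} follow from \eqref{eqn:CS}, $T_n \le R_n$ and $R_n(b_n^2t) = nv_n(t)$.
\end{proof}

\subsection{A deterministic estimate and the solution map}
\label{subsect:deterministic}

A drift that points towards the origin, however strong, can at most double the size of a path. The proof is the last-zero argument familiar from Skorokhod's reflection problem.

\begin{lemma}\label{lemma:restoring}
Let $u,f,h \in \cC$ satisfy $u(t) = f(t) + \int_0^t h\,\dd s$ and $u(t)h(t) \le 0$ for all $t \geq 0$. Then $\|u\|_t \le 2\|f\|_t$ for all $t \geq 0$.
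\end{lemma}

\begin{proof}
It suffices to show $|u(t)| \le 2\|f\|_t$, and by symmetry we may assume $u(t)>0$. If $u$ has no zero in $[0,t]$, then $h \le 0$ on $[0,t]$ and $u(t) \le f(t)$. Otherwise let $s$ be its last zero in $[0,t]$. Then $h \le 0$ on $(s,t]$, so $u(t) = u(t)-u(s) \le f(t)-f(s)$.
\end{proof}

\begin{lemma}\label{lemma:map}
Given $(g,A,\ell) \in \cC^3$, put $c := e^{2(A-\ell)}/(2\sigma^4)$. The equation
\begin{equation}\label{eqn:map}
y(t) = g(t) - \int_0^t c\,y^3\,\dd s
\end{equation}
has a unique solution $y \in \cC$, and $\Psi(g,A,\ell) := e^{A}y$ defines a continuous map $\Psi:\cC^3 \to \cC$.
\end{lemma}

\begin{proof}
For $z = y-g$, equation \eqref{eqn:map} is the ordinary differential equation $\dot z = -c\,(z+g)^3$ with $z(0)=0$. Its right-hand side is continuous and locally Lipschitz in $z$, so it has a unique maximal solution. Since $c>0$, Lemma~\ref{lemma:restoring} gives $\|y\|_t \le 2\|g\|_t$ on the interval of existence (its proof uses only the paths on $[0,t]$). Hence the solution is global.

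Let $\tilde c$ and $\tilde y$ correspond to a second triple $(\tilde g,\tilde A,\tilde\ell)$. Then
\[
(\tilde y - y)(t) = \left[(\tilde g - g)(t) - \int_0^t(\tilde c - c)\,y^3\,\dd s\right] - \int_0^t \tilde c\,(\tilde y^3-y^3)\,\dd s .
\]
As $\tilde c\,(\tilde y^3-y^3)$ has the sign of $\tilde y-y$, Lemma~\ref{lemma:restoring} gives
\[
\|\tilde y-y\|_t \le 2\|\tilde g-g\|_t + 2t\,\|\tilde c-c\|_t\,\|y\|_t^3 .
\]
The right-hand side tends to $0$ as $(\tilde g,\tilde A,\tilde \ell) \to (g,A,\ell)$, and the continuity of $\Psi$ follows.
\end{proof}

\subsection{Superexponential estimates}
\label{subsect:negligible}

\begin{proposition}\label{prop:negligible}
Under \eqref{eqn:H}, the processes $\ell_n$, $A_n$ and $g_n-w_n$ are negligible.
\end{proposition}

\begin{proof}
Fix $t,L>0$ and let $\tau_n := \inf\{s \ge 0 : |\ell_n(s)| \ge L\}$. Before time $\tau_n$ we have $v_n \ge \sigma^2e^{-L}$. By \eqref{eqn:errors}, there is a constant $C = C(\sigma,L,t)$ such that
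\[
\int_0^{t \wedge \tau_n}|D_n|\,\dd s + \langle M_n\rangle_{t\wedge\tau_n} \le \frac{Cb_n^2}{n} = \frac{C}{r_nb_n^2}.
\]
Since $b_n \to \infty$, Lemma~\ref{lemma:martingale} applies to $M_n(\cdot\wedge\tau_n)$, and so $\|E_n\|_{t\wedge\tau_n}$ is negligible.

Set $G_n := |\ell_n(0)| + \|E_n\|_{t\wedge\tau_n}$. The definitions of $\ell_n$ and $A_n$ show that $\ell_n\dot A_n \le 0$. Applying Lemma~\ref{lemma:restoring} to \eqref{eqn:ell}, we get $\|\ell_n\|_{t\wedge\tau_n} \le 2G_n$, and then \eqref{eqn:ell} gives $2\|A_n\|_{t\wedge\tau_n} \le 3G_n$. If $\tau_n \le t$, then $\|\ell_n\|_{t \wedge \tau_n} \ge L$. Consequently,
\begin{equation}\label{eqn:key}
2G_n < L \qquad \Longrightarrow \qquad \tau_n > t \quad\text{and}\quad \|\ell_n\|_t \vee \|A_n\|_t \le 2G_n .
\end{equation}

We now use \eqref{eqn:H} for the first time. It makes $\ell_n(0)$ negligible, and hence also $G_n$. By \eqref{eqn:key},
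\[
\PR\left[\|\ell_n\|_t \vee \|A_n\|_t > \delta\right] \le \PR\left[2G_n>\delta\right] \qquad (0<\delta<L),
\]
so $\ell_n$ and $A_n$ are negligible. Finally, $g_n-w_n = r_n^{-1/2}\int_0^{\cdot}(e^{-A_n}-1)\,\dd W_n$ is a continuous local martingale with
\[
r_n\langle g_n-w_n\rangle_t \le t\left(e^{\|A_n\|_t}-1\right)^2 .
\]
The right-hand side is negligible, and Lemma~\ref{lemma:martingale} shows that $g_n-w_n$ is negligible too.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:MDP}}

The variable $x_n(0)$ is independent of $W_n$. By Theorem~\ref{thm:tools}(a)--(c), the process $w_n$ satisfies the LDP on $\cC$ with good rate function
\[
J(g) = I_0(g(0)) + \frac12\int_0^\infty \dot g(s)^2\,\dd s \quad \text{if } g \in \AC, \qquad J(g)=\infty \quad\text{otherwise.}
\]
Thus $(w_n,0,0)$ satisfies the LDP on $\cC^3$, with the good rate function that equals $J(g)$ at $(g,0,0)$ and is infinite elsewhere. By Proposition~\ref{prop:negligible} and Theorem~\ref{thm:tools}(d), the same LDP holds for $(g_n,A_n,\ell_n)$.

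Equation \eqref{eqn:y} says that $x_n = \Psi(g_n,A_n,\ell_n)$. By Lemma~\ref{lemma:map} and the contraction principle, $x_n$ satisfies the LDP with good rate function $\gamma \mapsto \inf\{J(g) : \Psi(g,0,0)=\gamma\}$. Now $\Psi(g,0,0)=\gamma$ holds for exactly one $g$, namely
\[
g(t) = \gamma(t) + \frac{1}{2\sigma^4}\int_0^t\gamma(s)^3\,\dd s .
\]
This $g$ starts at $\gamma(0)$, and it belongs to $\AC$ if and only if $\gamma$ does. Therefore $J(g)$ equals the expression \eqref{eqn:rate}. \qed

\begin{remark*}
The argument also covers the endpoint $b_n=n^{1/4}$, where $r_n=1$, if ``negligible'' is read as ``tending to zero in probability''. For independent $\mathcal N(0,\sigma^2)$ initial spins, Proposition~\ref{prop:negligible} then shows that $(g_n,A_n,\ell_n)$ converges in law to $(W,0,0)$, with $W$ a standard Brownian motion. So $x_n$ converges in law to $\Psi(W,0,0)$, which solves $\dd X = -X^3/(2\sigma^4)\,\dd t + \dd W$ with $X(0)=0$. This is \cite[Thm.~1]{Gor17}.
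\end{remark*}

\begin{remark*}
By \eqref{eqn:ell}, $y_n$ equals the self-normalized magnetization $\sigma x_n/\sqrt{v_n}$ times the factor $e^{(\ell_n(0)+E_n)/2}$, which is close to one. This links our proof to the perturbed test functions of \cite{Gor17,CGK20}. In terms of $u = T_n/(n\sigma^2)-1$, these are
\[
f(x) - \tfrac12\,xu f'(x) + \tfrac18\,xu^2\left(3f'(x)+xf''(x)\right),
\]
which is the second order Taylor polynomial of $u \mapsto f(x/\sqrt{1+u})$ at $0$.
\end{remark*}

\subsection{Proof of Proposition~\ref{prop:necessity}}

If $\theta=\sigma^2$, then \eqref{eqn:H} holds and Theorem~\ref{thm:MDP} applies. Conversely, assume that the conclusion of the theorem holds. All limits below are in probability. The good rate function $I$ has a unique zero, a continuous path starting at $a$, and $x_n$ converges to this path. With $t_n := b_n^{-2}$, it follows that $\|x_n-a\|_{t_n} \to 0$.

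Put $\lambda := \log(\theta/\sigma^2)$. The proof of Proposition~\ref{prop:negligible} up to \eqref{eqn:key} does not use \eqref{eqn:H}. We apply it with $t=1$ and $L = 2|\lambda|+1$. Then $G_n \to |\lambda|$, so with probability tending to one we have $\tau_n>1$ and $\|\ell_n\|_1 \vee \|A_n\|_1 \le L$. In particular $\|E_n\|_1 \to 0$.

These bounds and $t_n \to 0$ imply that the Lebesgue integral in \eqref{eqn:y} tends to zero uniformly on $[0,t_n]$. By \eqref{eqn:Bernstein}, so does the stochastic integral in $g_n$. Hence $\|e^{-A_n}x_n - a\|_{t_n} \to 0$. As $a \ne 0$, this forces $\|A_n\|_{t_n} \to 0$, and \eqref{eqn:ell} then gives $\|\ell_n-\lambda\|_{t_n} \to 0$, that is, $\|v_n-\theta\|_{t_n} \to 0$. From the definition of $A_n$ we conclude that
\[
0 = \lim_n A_n(t_n) = \frac12\left(\frac1\theta-\frac1{\sigma^2}\right),
\]
so $\theta=\sigma^2$. \qed

\appendix

\section{Appendix: classical tools}
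\label{appendix}

\begin{theorem}\label{thm:tools}
In the following statements all spaces are Polish, all LDPs have speed $r_n$, and all rate functions, assumed or obtained, are good.
\begin{enumerate}[(a)]
\item \emph{(Schilder's theorem, \cite[Thm.~1.3.27]{DeSt89}.)} If $W$ is a standard Brownian motion, then $r_n^{-1/2}W$ satisfies the LDP on $\cC$. The rate function is $\frac12\int_0^\infty \dot g^2\,\dd s$ for $g \in \AC$ with $g(0)=0$, and is infinite otherwise.
\item \emph{(Products, \cite[Sect.~2]{LySe87}.)} If $Z_n$ and $Z_n'$ are independent and satisfy LDPs with rate functions $J$ and $J'$, then $(Z_n,Z_n')$ satisfies the LDP with rate function $(z,z') \mapsto J(z)+J'(z')$.
\item \emph{(Contraction principle, \cite[Thm.~4.2.1]{DeZe98}.)} If $Z_n$ satisfies the LDP with rate function $J$ and $F$ is continuous, then $F(Z_n)$ satisfies the LDP with rate function $\gamma \mapsto \inf\{J(z) : F(z)=\gamma\}$.
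\item \emph{(Exponential equivalence, \cite[Thm.~4.2.13]{DeZe98}.)} If $Z_n$ satisfies an LDP and the distance between $Z_n$ and $Z_n'$ is negligible, then $Z_n'$ satisfies the same LDP.
\end{enumerate}
\end{theorem}

The distance between $f$ and $g$ in $\cC$ is at most $\|f-g\|_k+2^{-k}$ for every $k$. Therefore (d) applies in $\cC^3$ whenever the three components of $Z_n-Z_n'$ are negligible processes.

The last tool is a form of Bernstein's inequality for continuous martingales.

\begin{lemma}\label{lemma:martingale}
Let $N_n$ be continuous local martingales starting at $0$, and let $t>0$. If $r_n\langle N_n\rangle_t$ is negligible, then so is $\|N_n\|_t$.
\end{lemma}

\begin{proof}
Let $\delta,q>0$ and $\alpha := \delta/q$. The processes $\exp(\pm\alpha N_n - \frac{\alpha^2}{2}\langle N_n\rangle)$ are positive supermartingales starting at $1$, so the maximal inequality gives
\begin{equation}\label{eqn:Bernstein}
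\PR\left[\|N_n\|_t>\delta\right] \le 2e^{-\delta^2/(2q)} + \PR\left[\langle N_n\rangle_t>q\right].
\end{equation}
Taking $q=\eta/r_n$ with $\eta>0$, we find $\limsup_n r_n^{-1}\log\PR[\|N_n\|_t>\delta] \le -\delta^2/(2\eta)$. Now let $\eta \downarrow 0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BTW87} P.~Bak, C.~Tang, and K.~Wiesenfeld. Self-organized criticality: an explanation of the $1/f$ noise. \emph{Phys. Rev. Lett.}, 59:381--384, 1987.

\bibitem{CeGo16} R.~Cerf and M.~Gorny. A Curie-Weiss model of self-organized criticality. \emph{Ann. Probab.}, 44(1):444--478, 2016.

\bibitem{CGK20} F.~Collet, M.~Gorny, and R.~C. Kraaij. Path-space moderate deviations for a Curie-Weiss model of self-organized criticality. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56(2):765--781, 2020. arXiv:1801.08840.

\bibitem{CoKr17} F.~Collet and R.~C. Kraaij. Dynamical moderate deviations for the Curie-Weiss model. \emph{Stochastic Process. Appl.}, 127(9):2900--2925, 2017.

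\bibitem{CoKr18} F.~Collet and R.~C. Kraaij. Path-space moderate deviation principles for the random field Curie-Weiss model. \emph{Electron. J. Probab.}, 23(21):1--45, 2018.

\bibitem{DeZe98} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Springer, second edition, 1998.

\bibitem{DeSt89} J.-D. Deuschel and D.~W. Stroock. \emph{Large Deviations}. Academic Press, 1989.

\bibitem{ElNe78} R.~S. Ellis and C.~M. Newman. Limit theorems for sums of dependent random variables occurring in statistical mechanics. \emph{Z. Wahrsch. Verw. Gebiete}, 44(2):117--139, 1978.

\bibitem{FeKu06} J.~Feng and T.~G. Kurtz. \emph{Large Deviations for Stochastic Processes}. American Mathematical Society, 2006.

\bibitem{Gor17} M.~Gorny. A dynamical Curie-Weiss model of SOC: the Gaussian case. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 53(2):658--678, 2017.

\bibitem{GoVa15} M.~Gorny and S.~R.~S. Varadhan. Fluctuations of the self-normalized sum in the Curie-Weiss model of SOC. arXiv:1503.04415, 2015.

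\bibitem{Kat91} G.~S. Katzenberger. Solutions of a stochastic differential equation forced onto a manifold by a large drift. \emph{Ann. Probab.}, 19(4):1587--1628, 1991.

\bibitem{LiSp99} R.~Liptser and V.~Spokoiny. Moderate deviations type evaluation for integral functionals of diffusion processes. \emph{Electron. J. Probab.}, 4, 1999.

\bibitem{LySe87} J.~Lynch and J.~Sethuraman. Large deviations for processes with independent increments. \emph{Ann. Probab.}, 15(2):610--627, 1987.

\bibitem{PSV77} G.~C. Papanicolaou, D.~Stroock, and S.~R.~S. Varadhan. Martingale approach to some limit theorems. In \emph{Papers from the Duke Turbulence Conference}, Duke Univ. Math. Ser. III, 1977.

\end{thebibliography}

\end{document}
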